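\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,times,amssymb,amsmath,algorithm,algpseudocode}
\usepackage[square,comma]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}

\title{Sharpness, Restart and the Frank-Wolfe Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Frank-Wolfe method zigzags when the solution lies on a face of a polytope, and linear convergence is usually restored by adding new search directions. We show that restarting the step sizes is enough. One fixed sequence of step sizes makes the best iterate of the unmodified method converge linearly on every problem satisfying quadratic growth and strict complementarity, hence on almost every linear perturbation of any smooth convex problem over a polytope. Without strict complementarity, we prove that the classical steps $2/(t+2)$ converge in $O(1/t^2)$ for smooth strongly convex objectives on every polytope, and that no choice of step sizes does better in general.
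\end{abstract}

\section*{Introduction}
We consider problems of the form
\begin{equation}\label{eq:P}\tag{P}
\begin{array}{ll}
\mbox{minimize} & f(x)\\
\mbox{subject to} & x\in P,
\end{array}
\end{equation}
where $f$ is smooth and convex and $P\subset\reals^n$ is a polytope with vertex set $V$. The method of \citet{FW56} solves~\eqref{eq:P} by iterating
\begin{equation}\label{eq:FW}\tag{FW}
v_t\in\argmin_{v\in V}\ip{\nabla f(x_t)}{v},\qquad x_{t+1}=(1-\gamma_t)x_t+\gamma_tv_t,
\end{equation}
with step sizes $\gamma_t\in[0,1]$. It accesses $P$ only through linear minimization and stores a constant number of vectors. With line search or with $\gamma_t=2/(t+2)$, its error is $O(1/t)$ \citep{DH78,Jag13}. We ask how fast it can be made by choosing the $\gamma_t$, and changing nothing else.

For strongly convex $f$, line search converges linearly when the solution is interior to $P$ \citep{GM86}. When the solution lies inside a proper face of positive dimension that the iterates do not reach, \citet{CC68} and \citet{Wol70} showed that the error of line search exceeds $1/t^{1+\epsilon}$ infinitely often, for every $\epsilon>0$. This obstruction led to away steps \citep{Wol70,GM86} and to a family of linearly convergent variants \citep{LJJ15,GH16,BS17,Gar20}. These methods maintain a convex decomposition of the iterate, or use additional structure or oracles for $P$ \citep{GM16,BZ17}.

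The obstruction does depend on the step sizes. \citet{Bac21} and \citet{WKP23} proved that steps of order $1/t$ give an $O(1/t^2)$ error when the solution lies in the relative interior of a face and strict complementarity holds, and \citet{WPP25} developed an affine invariant analysis of such steps. These are the results closest to ours. To our knowledge, no rate beyond $O(1/t^2)$ was known for~\eqref{eq:FW} in this setting, and the optimal rate without strict complementarity was open.

Our main tool comes from unconstrained optimization. Building on \citet{NN85}, \citet{RA20} showed that a generic sharpness bound lets scheduled restarts accelerate a sublinear method, and that a logarithmic grid replaces knowledge of the sharpness constants. \citet{KAP19} applied this idea to Frank-Wolfe with away steps. We apply it to the step sizes of~\eqref{eq:FW} itself. In this respect our results parallel those on long steps for gradient descent \citep{AP25,DDJ24,JH26}.

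Our contribution is to determine what step sizes can achieve on polytopes. Under strict complementarity and quadratic growth, we obtain a linear rate, first with known constants, then with a logarithmic grid, and finally with a fixed sequence that uses neither line search nor function values. The first two schemes also cover every H\"olderian growth exponent. Without strict complementarity, we prove an $O(1/t^2)$ bound for the classical steps on every polytope, and a matching lower bound for arbitrary step sizes. The linear rates concern the iterates at the end of each restart cycle. This restriction is necessary, as we show that the full sequence of iterates cannot in general beat the exponent two.

\section{Regularity Assumptions}\label{sec:reg}
\subsection{Smoothness}
Throughout, $f$ is convex with an $L$-Lipschitz gradient on $\reals^n$, norms are Euclidean, $P$ has diameter $D>0$, and $C\triangleq LD^2$. Ties in~\eqref{eq:FW} are broken arbitrarily. We write $f^*$ for the optimal value, $X^*$ for the solution set, and
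\[
\Delta(x)=f(x)-f^*,\qquad G(x)=\max_{v\in P}\ip{\nabla f(x)}{x-v}
\]
for the primal gap and the Frank-Wolfe gap. Convexity gives $G\geq\Delta$, and smoothness gives
\begin{equation}\label{eq:step}
\Delta(x_{t+1})\leq\Delta(x_t)-\gamma_tG(x_t)+\frac{C\gamma_t^2}{2}\leq(1-\gamma_t)\Delta(x_t)+\frac{C\gamma_t^2}{2}.
\end{equation}
In particular $\Delta\leq C/2$ after a unit step, and all later steps preserve this bound.

For $x\in P$ and $x^*\in X^*$, we also have \citep[Theorem 2.1.5]{Nes04}
\[
\Delta(x)\geq\ip{\nabla f(x^*)}{x-x^*}+\frac{1}{2L}\|\nabla f(x)-\nabla f(x^*)\|^2,
\]
and both terms on the right are nonnegative. The gradient therefore takes a single value $g^*$ on $X^*$. The affine function $w(x)\triangleq\ip{g^*}{x-x^*}$ does not depend on the choice of $x^*$, and on $P$,
\begin{equation}\label{eq:w}
0\leq w(x)\leq\Delta(x),\qquad D\|\nabla f(x)-g^*\|\leq\sqrt{2C\Delta(x)}.
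\end{equation}
We call $F=\{x\in P:w(x)=0\}$ the \emph{optimal face}. It contains $X^*$. We set
\begin{equation}\label{eq:K}
\delta\triangleq\min\big(\{C\}\cup\{w(v):v\in V\setminus F\}\big)>0\qquad\mbox{and}\qquad K\triangleq\frac{4C^2}{\delta^2}\geq4.
\end{equation}

\subsection{Sharpness, Strict Complementarity}
Let $\Pi$ be the orthogonal projector onto the linear subspace parallel to $F$, and let $d(x,X^*)$ be the distance from $x$ to $X^*$.

\begin{definition}
Problem~\eqref{eq:P} is sharp with parameters $r\geq2$ and $\mu>0$ if
\begin{equation}\label{eq:Loja}\tag{Sharp}
\frac{\mu}{r}d(x,X^*)^r\leq\Delta(x),\quad\mbox{for all $x\in P$.}
\end{equation}
It is strictly complementary with radius $\rho>0$ if there is a solution $x^\circ\in X^*$ such that
\begin{equation}\label{eq:SC}\tag{SC}
x^\circ+\rho\,\Pi u\in F,\quad\mbox{for all $\|u\|\leq1$.}
\end{equation}
\end{definition}

Condition~\eqref{eq:Loja} holds for some $r$ when $f$ is real analytic \citep{Loj63}. It holds with $r=2$, which we call quadratic growth, when $f(x)=\phi(Ax)+\ip{b}{x}$ with $\phi$ smooth and strongly convex \citep{BS17}. Condition~\eqref{eq:SC} says that some solution lies in the relative interior of $F$. Neither condition requires a unique solution. Both are generic, in the following sense.

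\begin{lemma}\label{lem:generic}
For Lebesgue almost every $c\in\reals^n$, the problem of minimizing $f-\ip{c}{\cdot}$ over $P$ satisfies~\eqref{eq:SC}, and~\eqref{eq:Loja} with $r=2$.
\end{lemma}

Statements of this type are known, see e.g.\ \citet{DL11}. Appendix~\ref{app:generic} gives a short proof.

\subsection{Sharpness and the Frank-Wolfe Gap}
Under~\eqref{eq:Loja} and~\eqref{eq:SC}, we define
\begin{equation}\label{eq:kappa}
\kappa\triangleq\frac{18\,C}{\rho^2\mu^{2/r}}\qquad\mbox{and}\qquad\tau\triangleq1-\frac2r\in[0,1).
\end{equation}
The first part of the next lemma is a quantitative form of the classical identification of the optimal face. The second transfers the interior point argument of \citet{GM86} to points close to that face, in the spirit of \citet{WKP23}.

\begin{lemma}\label{lem:gap}
Let $x\in P$ satisfy $\Delta(x)\leq C/K$.
\begin{enumerate}
\item[(i)] Every vertex minimizing $\ip{\nabla f(x)}{\cdot}$ belongs to $F$, and $G(x)\leq C$.
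\item[(ii)] If~\eqref{eq:Loja} and~\eqref{eq:SC} hold and $\Delta(x)\geq4w(x)$, then $G(x)^2\geq 2C\,\Delta(x)^{1+\tau}/\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\eta=\nabla f(x)-g^*$, so that $D\|\eta\|\leq\delta/\sqrt2$ by~\eqref{eq:w}. Let $\bar x$ be the projection of $x$ on $X^*$. A vertex $v\notin F$ satisfies $\ip{\nabla f(x)}{v-\bar x}\geq\delta-D\|\eta\|>0$, so it is not a minimizer. Moreover $G(x)\leq w(x)+D\|\eta\|\leq C/4+C/\sqrt2\leq C$. This proves (i).

For (ii), write $x$ as a convex combination of vertices. Those outside $F$ have total weight at most $w(x)/\delta$. Replacing them by $\bar x$ gives a point $y\in F$ with $\|x-y\|\leq Dw(x)/\delta$. Since $y-\bar x$ is parallel to $F$,
\[
x-\bar x=(I-\Pi)(x-y)+\Pi(x-\bar x).
\]
As $w$ is constant on $F$, we have $\Pi g^*=0$ and $\Pi\eta=\Pi\nabla f(x)$. Therefore
\[
\Delta(x)\leq\ip{\nabla f(x)}{x-\bar x}=w(x)+\ip{\eta}{x-\bar x}\leq2w(x)+\|\Pi\nabla f(x)\|\,d(x,X^*).
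\]
Maximizing over the points in~\eqref{eq:SC} gives
\[
G(x)\geq\ip{\nabla f(x)}{x-x^\circ}+\rho\|\Pi\nabla f(x)\|\geq\rho\|\Pi\nabla f(x)\|.
\]
If $\Delta(x)\geq4w(x)$, these two bounds yield $G(x)\,d(x,X^*)\geq\rho\Delta(x)/2$. Using~\eqref{eq:Loja} and $r^{1/r}\leq3/2$, we get $G(x)\geq(\rho/3)\mu^{1/r}\Delta(x)^{1-1/r}$, which is the claim.
\end{proof}

The lemma exhibits two components of the error with opposite needs. When $\Delta(x_t)\leq C/K$, part (i) gives
\begin{equation}\label{eq:contract}
w(x_{t+1})=(1-\gamma_t)\,w(x_t),
\end{equation}
so reducing $w$ requires step sizes with a large sum. By part (ii), the rest of the error decreases quickly, but only if the steps shrink with it. Line search serves the second need and stalls on the first. We serve them one after the other.

\section{Scheduled Restarts for Frank-Wolfe}\label{sec:sched}
We call a step \emph{greedy} if $\gamma_t$ is given by exact line search on $[0,1]$, or by the usual short step $\min\{1,G(x_t)/(L\|v_t-x_t\|^2)\}$, taken to be zero when $G(x_t)=0$. Greedy steps never increase $f$ and, by smoothness,
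\begin{equation}\label{eq:greedy}
\Delta(x_{t+1})\leq\Delta(x_t)-\frac{G(x_t)^2}{2C},\quad\mbox{when $G(x_t)\leq C$.}
\end{equation}

\subsection{Scheduled restarts}
One restart cycle is described in Algorithm~\ref{algo:cycle}. All of its iterations are of the form~\eqref{eq:FW}.

\begin{algorithm}[H]
\caption{One restart cycle}\label{algo:cycle}
\begin{algorithmic}
\State{\textbf{Inputs:} a point of $P$, a finite schedule of step sizes in $[0,1]$, an integer $N\geq1$.}
\State{Take one step of size $1$.}
\State{Take the scheduled steps, in order.}
\State{Take $N$ greedy steps.}
\State{\textbf{Output:} the last iterate $\hat x$.}
\end{algorithmic}
\end{algorithm}

We start with the effect of small steps. The bound on $\Delta$ below is standard \citep{FG16}. What matters is that $w$ keeps decreasing after $\Delta$ has reached a plateau.

\begin{lemma}\label{lem:small}
Suppose that $\Delta(x_a)\leq C/2$ and $\gamma_t\leq1/K$ for $a\leq t<b$, and let $S=\sum_{t=a}^{b-1}\gamma_t$. If $S<\log K$, then $\Delta(x_b)\leq Ce^{-S}$. Otherwise,
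\[
\Delta(x_b)\leq C/K\qquad\mbox{and}\qquad4w(x_b)\leq6Ce^{-S},
\]
and both inequalities are preserved by further steps that are greedy or of size at most $1/K$.
\end{lemma}
\begin{proof}
For $\gamma_t\leq1/K$, bound~\eqref{eq:step} gives
\[
\Delta(x_{t+1})-\frac{C}{2K}\leq(1-\gamma_t)\Big(\Delta(x_t)-\frac{C}{2K}\Big).
\]
With $S_t=\sum_{i=a}^{t-1}\gamma_i$, we get $\Delta(x_t)\leq C/(2K)+Ce^{-S_t}/2$, which proves the first claim. In the second case, let $j$ be the first index with $S_j\geq\log K$, so that $S_j\leq\log K+1/4$. Then $\Delta(x_t)\leq C/K$ for $j\leq t\leq b$, and~\eqref{eq:w} and~\eqref{eq:contract} give
\[
w(x_b)\leq\frac CKe^{-(S-S_j)}\leq e^{1/4}Ce^{-S}\leq\frac32Ce^{-S}.
\]
Further steps of either kind keep $\Delta\leq C/K$, hence do not increase $w$ by~\eqref{eq:contract}.
\end{proof}

\begin{proposition}\label{prop:sched}
Assume~\eqref{eq:Loja} and~\eqref{eq:SC}. Run Algorithm~\ref{algo:cycle} with a schedule that ends with a sequence of steps of size at most $1/K$ and of sum $S$. Then
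\[
\Delta(\hat x)\leq\max\left\{6Ce^{-S},\;Ce^{-N/\kappa}\right\},\quad\mbox{when $\tau=0$,}
\]
while
\[
\Delta(\hat x)\leq\max\left\{6Ce^{-S},\;\Big(\frac{\kappa}{\tau N}\Big)^{1/\tau}\right\},\quad\mbox{when $\tau>0$.}
\]
\end{proposition}
\begin{proof}
The unit step ensures that Lemma~\ref{lem:small} applies to the final part of the schedule. Suppose that $\Delta(\hat x)>6Ce^{-S}$. Greedy steps are monotone, so all iterates of the greedy phase satisfy $\Delta(x_t)>6Ce^{-S}$. Lemma~\ref{lem:small} then shows that they satisfy $4w(x_t)\leq\Delta(x_t)\leq C/K$. Combining Lemma~\ref{lem:gap} with~\eqref{eq:greedy},
\[
0<\Delta(x_{t+1})\leq\Delta(x_t)\left(1-\Delta(x_t)^\tau/\kappa\right).
\]
When $\tau=0$, this gives $\Delta(\hat x)\leq Ce^{-N/\kappa}$. When $\tau>0$, the inequality $(1-u)^{-\tau}\geq1+\tau u$ on $[0,1)$ gives $\Delta(x_{t+1})^{-\tau}\geq\Delta(x_t)^{-\tau}+\tau/\kappa$, and we sum over the $N$ greedy steps.
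\end{proof}

With the constant schedule $\gamma_t=1/K$ and under quadratic growth, precision $\epsilon\leq C$ is thus reached in
\begin{equation}\label{eq:complexity}
O\left(\Big(\frac{L^2D^4}{\delta^2}+\frac{LD^2}{\mu\rho^2}\Big)\log\frac{6LD^2}{\epsilon}\right)
\end{equation}
iterations. By~\eqref{eq:w}, we have $G\leq\Delta+\sqrt{2C\Delta}$ on $P$, so the computable certificate $G(\hat x)$ also decreases linearly.

\subsection{Adaptive scheduled restart}
The constant $K$ depends on the solution and is unknown. We replace it by a logarithmic grid, visited from large steps to small ones. Steps that are too large cost only time, and steps that are too small never undo earlier progress on $w$. No selection among grid points is therefore needed. For $N\geq2$, define the schedule
\begin{equation}\label{eq:grid}
\mbox{for $i=1,\ldots,\lceil\log_2N\rceil$, take $\Big\lceil\frac{N}{i(i+1)}\Big\rceil$ steps of size $2^{-i}$.}
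\end{equation}

\begin{proposition}\label{prop:grid}
Assume~\eqref{eq:Loja} and~\eqref{eq:SC}. Algorithm~\ref{algo:cycle} with schedule~\eqref{eq:grid} makes at most $3N$ iterations, and satisfies the bounds of Proposition~\ref{prop:sched} with
\[
S=\frac{N}{2K(\log_2K+2)^2}.
\]
If it is restarted with $N=2,4,8,\ldots$, then after $t\geq6$ iterations the output of the last completed cycle satisfies these bounds with some $N\geq t/12$. Its error is thus $O(e^{-ct})$ for some $c>0$ when $r=2$, and $O(t^{-r/(r-2)})$ when $r>2$.
\end{proposition}
\begin{proof}
The schedule has at most $N+\lceil\log_2N\rceil\leq2N-1$ steps. If $N<K$, then $S\leq1$ and the bounds follow from $\Delta(\hat x)\leq C/2$. Otherwise the grid contains $i=\lceil\log_2K\rceil$. From that level on, all steps are at most $1/K$, and their sum is at least $2^{-i}N/(i(i+1))\geq S$, so Proposition~\ref{prop:sched} applies. Finally, the cycles with parameters $2,4,\ldots,2N$ take fewer than $12N$ iterations in total.
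\end{proof}

With exact line search this scheme has no parameters. Adaptation multiplies the first term in~\eqref{eq:complexity} by $O(\log^2K)$, a factor independent of the target precision.

\subsection{Comparison to away steps}
The exponents in Proposition~\ref{prop:grid} are those obtained with away steps by \citet{LJJ15} and \citet{KAP19}. Those methods do not need~\eqref{eq:SC}, and Section~\ref{sec:lower} shows that this difference is real. On the other hand, our scheme keeps no active set, and~\eqref{eq:complexity} involves neither the dimension nor the pyramidal width of $P$. On the unit simplex for instance, $\rho$ can be taken equal to the smallest nonzero coordinate of $x^\circ$. There is no conflict with the $\Omega(1/t)$ lower bound of \citet{Jag13} for $t\leq n/2$, whose instance has $\rho$ of order $1/n$.

\section{Universal Open-Loop Restarts}\label{sec:open}
Under quadratic growth, greedy steps can be dispensed with. Geometrically decreasing steps can play their role, as in the subgradient method for sharp functions \citep{Gof77}, provided the decay is slow enough. Since the admissible decay rate is unknown, we let it increase gradually from zero. For $N\geq1$, define the $2N$ steps
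\begin{equation}\label{eq:open}
\gamma_t=\max\Big\{1-\frac tN,\;\frac1{\sqrt N}\Big\},\qquad\gamma_{N+t}=\frac{e^{-t^2/N}}{\sqrt N},\qquad t=0,\ldots,N-1.
\end{equation}

\begin{proposition}\label{prop:open}
Assume~\eqref{eq:SC} and~\eqref{eq:Loja} with $r=2$, and decrease $\rho$ if necessary so that $\kappa\geq2$. For any $x_0\in P$ and $N\geq64(K^2+\kappa)^2$, method~\eqref{eq:FW} with steps~\eqref{eq:open} satisfies
\[
\Delta(x_{2N})\leq12\,C\exp\Big(-\frac{N}{8K^2}\Big)+C\exp\Big(-\frac{N}{200\kappa^2}\Big).
\]
\end{proposition}
\begin{proof}
The steps are nonincreasing with $\gamma_0=1$. The assumption on $N$ implies $N\geq256K^2\kappa$, $N\geq64K^4$ and $N\geq64\kappa^2$. At least $N/(4K)$ of the steps lie in $(\frac1{2K},\frac1K]$, so their sum is at least $N/(8K^2)\geq\log K$. Let $b$ be the first index with $\gamma_b\leq1/(2K)$, and write
\[
q_t=\sqrt{\Delta(x_t)/C},\qquad\bar q=\sqrt6\,e^{-N/(16K^2)},\qquad a=\sqrt{2/\kappa}\leq1.
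\]
By Lemma~\ref{lem:small}, we have $\Delta(x_t)\leq C/K$ and $4w(x_t)\leq C\bar q^{\,2}$ for all $t\geq b$.

Fix $t\geq b$. If $q_t\geq\max\{\bar q,\gamma_t/a\}$, then Lemma~\ref{lem:gap} gives $G(x_t)\geq aCq_t$, and by~\eqref{eq:step},
\[
q_{t+1}^2\leq q_t^2-a\gamma_tq_t+\gamma_t^2/2\leq q_t^2-a\gamma_tq_t/2\leq(q_t-a\gamma_t/4)^2,
\]
where $q_t\geq a\gamma_t/4$. Otherwise~\eqref{eq:step} gives $q_{t+1}\leq q_t+\gamma_t\leq\bar q+2\gamma_t/a$. In both cases,
\[
q_{t+1}\leq\max\{q_t-a\gamma_t/4,\;\bar q+2\gamma_t/a\}.
\]
Setting $y_t=q_t-\bar q-2\gamma_{t-1}/a$, and using $a^2/16=1/(8\kappa)$, we deduce that
\begin{equation}\label{eq:excess}
y_{t+1}\leq\max\{y_t-a\gamma_t/8,\;0\},\quad\mbox{whenever}\quad\gamma_{t-1}-\gamma_t\leq\frac{\gamma_t}{8\kappa}.
\end{equation}
This condition holds for $t\leq N$, since then $\gamma_{t-1}-\gamma_t\leq1/N\leq\gamma_t/\sqrt N$. Let $s=\lfloor N/(18\kappa)\rfloor$, so that $s\geq N/(20\kappa)$. The condition also holds for $N<t\leq N+s$, where $\gamma_{t-1}/\gamma_t\leq e^{1/(9\kappa)}\leq1+1/(8\kappa)$.

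Now $y_b\leq q_b\leq1/2$. At least $N/(8K)$ steps with $b\leq t<N$ exceed $1/(4K)$, and their sum is at least $N/(32K^2)\geq8\kappa\geq4/a$. Hence~\eqref{eq:excess} gives $y_{N+s+1}\leq0$, so that
\[
q_{N+s+1}^2\leq2\bar q^{\,2}+\frac{8\gamma_{N+s}^2}{a^2}=2\bar q^{\,2}+\frac{4\kappa}{N}e^{-2s^2/N}\leq2\bar q^{\,2}+\frac12e^{-2s^2/N}.
\]
Fewer than $N$ steps remain, and by~\eqref{eq:step} each of them increases $q_t^2$ by at most $e^{-2s^2/N}/(2N)$. The result follows from $2s^2/N\geq N/(200\kappa^2)$.
\end{proof}

The price of using no feedback is that $K$ and $\kappa$ appear squared in the rate. Doubling $N$ removes the dependence on the horizon, see Corollary~\ref{cor:main}.

\section{Degenerate Problems}\label{sec:degenerate}
We now drop strict complementarity, and assume that
\begin{equation}\label{eq:composite}
f(x)=\phi(Ax)+\ip{b}{x},
\end{equation}
where $\phi$ is $\alpha$-strongly convex with a $\beta$-Lipschitz gradient on $\reals^m$. This covers smooth strongly convex functions and all convex quadratics.

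The solution may now lie on the relative boundary of $F$, and Lemma~\ref{lem:gap}(ii) is no longer available. In its place we use an extension of the perceptron cycling theorem \citep{BL70} to nonquadratic potentials. The quadratic version was used by \citet{GMCW10} to analyze herding, which corresponds to~\eqref{eq:FW} for a squared distance with steps $1/(t+1)$. As in the classical theorem, the proof is by induction on the dimension.

\begin{lemma}\label{lem:cycling}
Let $\mathcal U\subset\reals^m$ be finite and $\theta\geq0$. There is a constant $M$, depending only on $(\mathcal U,\theta,\alpha,\beta)$, with the following property. Let $\psi$ be $\alpha$-strongly convex with a $\beta$-Lipschitz gradient, let $h>0$, and suppose that for $0\leq t<T$,
\[
z_{t+1}=z_t+h_tu_t,\qquad u_t\in\mathcal U,\qquad h_t\in[h/2,h],\qquad\ip{\nabla\psi(z_t)}{u_t}\leq\theta h.
\]
Then $\psi(z_T)\leq\psi(z_0)+Mh^2$.
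\end{lemma}
\begin{proof}
Replacing $\psi$ by $\psi(h\,\cdot)/h^2$ and $z_t$ by $z_t/h$, we may assume $h=1$. Let $R=\max_{u\in\mathcal U}\|u\|$ and $c=\theta+\beta R^2/2$. By smoothness,
\begin{equation}\label{eq:onestep}
\psi(z_{t+1})\leq\psi(z_t)+h_t\ip{\nabla\psi(z_t)}{u_t}+\beta R^2/2\leq\psi(z_t)+c.
\end{equation}
For a subspace $E$ with orthogonal projector $\Pi_E$, write $\sigma_E(z)=\psi(z)-\min_{z+E}\psi$. Smoothness and strong convexity on $z+E$ give
\begin{equation}\label{eq:slice}
\frac{\|\Pi_E\nabla\psi(z)\|^2}{2\beta}\leq\sigma_E(z)\leq\frac{\|\Pi_E\nabla\psi(z)\|^2}{2\alpha}.
\end{equation}
As $\mathcal U$ is finite, there is a constant $\chi$ such that $\|\Pi_Eg\|\leq\chi\max_{u\in\mathcal B}|\ip{g}{u}|$ for all $g$ and all nonempty linearly independent sets $\mathcal B\subset\mathcal U$ with span $E$.

We construct a constant $M_k$ that is valid for all sequences whose directions $u_t$ span a space of dimension at most $k$, starting from $M_0=0$. Given $M_{k-1}$, set $H=c+M_{k-1}$, $s_0=0$,
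\[
s_i=\frac{\chi^2}{2\alpha}\max\left\{16H^2,\;2\beta R^2(s_{i-1}+H)\right\}\quad\mbox{for $i=1,\ldots,k$,}
\]
and $M_k=s_k+H$. Consider a sequence whose directions span a space $E$ of dimension $k$. Put $\ell=\psi(z_0)+s_k$, and suppose for contradiction that $\psi(z_T)>\ell+H$.

Let $p\geq1$ be the smallest index such that $\psi(z_t)>\ell$ for all $p\leq t\leq T$. Then $\psi(z_p)\leq\ell+c$ by~\eqref{eq:onestep}. The directions $u_p,\ldots,u_{T-1}$ must span $E$, since otherwise $\psi(z_T)\leq\ell+H$ by induction. Let $t_1<\cdots<t_k$ be the times $t$ at which the span of $u_p,\ldots,u_t$ grows, and let $E_1\subset\cdots\subset E_k=E$ be these spans. The induction hypothesis gives
\begin{equation}\label{eq:window}
\ell<\psi(z_t)\leq\ell+H,\quad\mbox{for $p\leq t\leq t_k$.}
\end{equation}
In particular $\psi(z_{t_i+1})>\ell\geq\psi(z_{t_i})-H$. With~\eqref{eq:onestep}, $h_{t_i}\geq1/2$ and $c\leq H$, this yields
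\begin{equation}\label{eq:newdir}
|\ip{\nabla\psi(z_{t_i})}{u_{t_i}}|\leq4H.
\end{equation}

We claim that $\sigma_{E_i}(z_{t_i})\leq s_i$ for all $i$. For $i=1$, this follows from~\eqref{eq:newdir} and~\eqref{eq:slice}. For $i>1$, we have $z_{t_i}-z_{t_{i-1}}\in E_{i-1}$, so~\eqref{eq:window} and the claim for $i-1$ give $\sigma_{E_{i-1}}(z_{t_i})\leq s_{i-1}+H$. By~\eqref{eq:slice},
\[
\ip{\nabla\psi(z_{t_i})}{u_{t_j}}^2\leq2\beta R^2(s_{i-1}+H),\quad\mbox{for $j<i$.}
\]
Together with~\eqref{eq:newdir}, the definition of $\chi$ and~\eqref{eq:slice}, this proves the claim for $i$. Finally $z_0\in z_{t_k}+E$, so the case $i=k$ gives $\psi(z_{t_k})\leq\psi(z_0)+s_k=\ell$, which contradicts~\eqref{eq:window}. We take $M=M_m$.
\end{proof}

In the next proof, restarts occur only in the analysis. We cut time into windows on which the lemma bounds the increase of a potential, and quadratic growth pays for this increase at the end of each window.

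\begin{proposition}\label{prop:classical}
Let $f$ be of the form~\eqref{eq:composite} and let $P$ be any polytope. There is a constant $B$, depending only on $f$ and $P$, such that method~\eqref{eq:FW} with $\gamma_t=2/(t+2)$ satisfies, for every $x_0\in P$,
\[
f(x_t)-f^*\leq\frac{B}{t^2},\quad\mbox{for all $t\geq1$.}
\]
\end{proposition}
\begin{proof}
Fix $x^*\in X^*$ and define
\[
\psi(z)=\phi(Ax^*+z)-\phi(Ax^*)-\ip{\nabla\phi(Ax^*)}{z},\qquad z_t=A(x_t-x^*),\qquad u_t=A(v_t-x^*).
\]
Then $\Delta(x_t)=w(x_t)+\psi(z_t)$, and $u_t$ lies in the finite set $\mathcal U=A(V-x^*)$. Let $R=\max_{u\in\mathcal U}\|u\|$. With $W_t=t(t+1)/2$, the iteration reads $W_{t+1}x_{t+1}=W_tx_t+(t+1)v_t$. It suffices to bound $W_tw(x_t)$ and $U_t\triangleq W_t\psi(z_t)$.

By induction,~\eqref{eq:step} gives $\Delta(x_t)\leq2C/(t+2)$ for $t\geq1$, so $W_tw(x_t)\leq Ct$. For $t\geq2K$, Lemma~\ref{lem:gap}(i) gives $w(v_t)=0$, and $W_tw(x_t)$ is constant from then on. Hence $W_tw(x_t)\leq C\lceil2K\rceil$ for all $t$.

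To bound $U_t$, first note that the choice of $v_t$ implies
\begin{equation}\label{eq:sign}
\ip{\nabla\psi(z_t)}{u_t}=\ip{\nabla f(x_t)}{v_t-x^*}-w(v_t)\leq0.
\end{equation}
Fix an integer $a\geq1$ and set $h=4/a$, $\lambda_t=W_a/W_t$ and $y_t=z_t/\lambda_t$ for $t\geq a$. Then $y_a=z_a$ and $y_{t+1}=y_t+h_tu_t$, where $h_t=(t+1)/W_a$ lies in $[h/2,h]$ for $a\leq t<2a$. Let $a'$ be the first $t\in(a,2a]$ such that $(1-\lambda_t)\|y_t\|>h$, or $a'=2a$ if there is none.

For $a\leq t<a'$ we have $\|y_t-z_t\|\leq h$, so $\ip{\nabla\psi(y_t)}{u_t}\leq\beta Rh$ by~\eqref{eq:sign}. Lemma~\ref{lem:cycling} with $\theta=\beta R$ gives $\psi(y_t)\leq\psi(z_a)+Mh^2$ for $a\leq t\leq a'$. Applying strong convexity between $0$ and $y_t$, with $\psi(0)=0$,
\begin{equation}\label{eq:potential}
U_t\leq W_a\Big(\psi(y_t)-\frac\alpha2(1-\lambda_t)\|y_t\|^2\Big)\leq U_a+W_a\Big(Mh^2-\frac\alpha2(1-\lambda_t)\|y_t\|^2\Big).
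\end{equation}
Since $W_ah^2\leq16$, we get $U_t\leq U_a+16M$ on the whole window $[a,a']$.

Let $Q=\max\{3/2,2M/\alpha\}$. If $\|y_{a'}\|\leq Qh$, the first inequality in~\eqref{eq:potential} and $\psi\leq\beta\|\cdot\|^2/2$ give $U_{a'}\leq8\beta Q^2$. If $\|y_{a'}\|>Qh$, then $(1-\lambda_{a'})\|y_{a'}\|>h$, either by definition of $a'$ or because $\lambda_{2a}\leq1/3$. The last bracket in~\eqref{eq:potential} is then negative at $t=a'$, so $U_{a'}\leq U_a$. In both cases $U_{a'}\leq\max\{U_a,8\beta Q^2\}$.

We chain these windows starting from $a=1$, where $z_1=u_0$ and $U_1\leq\beta R^2/2$. This gives $U_t\leq\max\{\beta R^2/2,8\beta Q^2\}+16M$ for all $t\geq1$, which concludes the proof.
\end{proof}

Unlike the constants in Sections~\ref{sec:sched} and~\ref{sec:open}, the constant $B$ produced by this proof grows very quickly with the dimension, and we make no claim that it is sharp. We can now state the guarantees of a single sequence of step sizes.

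\begin{corollary}\label{cor:main}
For $N=1,2,4,\ldots$ in turn, list the $N$ steps $2/(i+2)$, $0\leq i<N$, followed by the $2N$ steps~\eqref{eq:open}. Run~\eqref{eq:FW} with the resulting sequence, and let $\Delta_t^*=\min_{s\leq t}\Delta(x_s)$.
\begin{enumerate}
\item[(i)] Under~\eqref{eq:SC} and quadratic growth, $\Delta^*_t=O(e^{-ct})$ for some $c>0$. For any smooth convex $f$ and any polytope $P$, this applies to almost every linear perturbation of $f$.
\item[(ii)] If $f$ is of the form~\eqref{eq:composite}, then $\Delta_t^*=O(1/t^2)$ on every polytope.
\end{enumerate}
\end{corollary}
\begin{proof}
After $t\geq3$ iterations, the last completed cycle has $N\geq t/12$. Propositions~\ref{prop:open} and~\ref{prop:classical} hold from any starting point, so they apply to the two parts of this cycle. The statement on perturbations follows from Lemma~\ref{lem:generic}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}
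Two examples show that the restrictions in Corollary~\ref{cor:main} are necessary. Both use the trapezoid
\[
P=\mathrm{conv}\{(-1,0),\,(1,0),\,(-2,1),\,(2,1)\},
\]
whose points we write $x=(\xi,\zeta)$. Both hold for every sequence of steps in $[0,1]$, including sequences chosen with full knowledge of the problem.

\subsection{Strict complementarity}
For $f(x)=\|x\|^2/2$, the solution $0$ lies on the boundary of $F=P$, so~\eqref{eq:SC} fails.

\begin{proposition}\label{prop:lower}
Let $f(x)=\|x\|^2/2$ and let $x_0$ be a vertex of $P$. For any step sizes,
\[
f(x_t)-f^*\geq\frac{1}{32(t+1)^2},\quad\mbox{for all $t\geq0$.}
\]
\end{proposition}
\begin{proof}
Let $\Phi(x)=\max\{\zeta,(3\zeta+|\xi|)/4\}$. Then $\Phi(x)\leq\|x\|$ and $\Phi(x_0)\geq1/4$. Consider a step of size $\gamma$ from $x\neq0$ to $x^+$, towards a vertex $v$. By symmetry we may assume that $\xi\geq0$ and that $v$ is $(-1,0)$ or $(-2,1)$.

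If $v=(-1,0)$, its optimality requires $\xi\leq\zeta$, so $\Phi(x)=\zeta$. We have $\zeta^+=(1-\gamma)\Phi(x)$ and $|\xi^+|\geq\gamma-(1-\gamma)\xi\geq\gamma-\zeta^+$. If $v=(-2,1)$, then $\xi\geq\zeta$, so $\Phi(x)=(3\zeta+\xi)/4$ and $(3\zeta^++\xi^+)/4=(1-\gamma)\Phi(x)+\gamma/4$. In both cases,
\[
\Phi(x^+)\geq(1-\gamma)\Phi(x)\qquad\mbox{and}\qquad\Phi(x^+)\geq\gamma/4.
\]
Eliminating $\gamma$ gives $\Phi(x^+)>0$ and $1/\Phi(x^+)\leq1/\Phi(x)+4$. Hence $\|x_t\|\geq1/(4t+4)$.
\end{proof}

Together with Proposition~\ref{prop:classical}, this shows that $1/t^2$ is the optimal rate of~\eqref{eq:FW} for smooth strongly convex functions on general polytopes, and that the classical steps attain it.

\subsection{The full sequence of iterates}
Our restart schemes give up their current precision at the start of each cycle. The following variant of the argument of \citet{CC68} and \citet{Wol70} shows that this cannot be avoided.

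\begin{proposition}\label{prop:last}
Let $f(x)=\|x+(0,1/2)\|^2/2$ and let $x_0$ be a vertex of $P$. This problem satisfies~\eqref{eq:SC} and quadratic growth. For any step sizes,
\[
\sum_{t=0}^\infty\sqrt{f(x_t)-f^*}=+\infty.
\]
In particular, $f(x_t)-f^*$ is not $O(1/t^{2+\epsilon})$ for any $\epsilon>0$.
\end{proposition}
\begin{proof}
The solution is $0$, the optimal face is the bottom edge, and $\Delta(x)\geq\|x\|^2/2$. Suppose that the series converges, so that $\sum_t\|x_t\|<\infty$. All vertices have norm at least one, hence $\gamma_t\leq\|x_t\|+\|x_{t+1}\|$ and $\sum_t\gamma_t<\infty$. There is thus a time $s$ such that $x_s$ is a vertex and $\gamma_t<1$ for all $t\geq s$.

If $x_s$ is a top vertex, then $\zeta_s=1$. If $x_s=(\pm1,0)$, the linear minimizer is $(\mp2,1)$, so the next nonzero step, which exists since $x_t\to0$, makes $\zeta$ positive. In both cases $\zeta_j>0$ for some $j\geq s$. Then $\zeta_t\geq\zeta_j\prod_{i\geq j}(1-\gamma_i)>0$ for all $t\geq j$, which contradicts $x_t\to0$.
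\end{proof}

\appendix
\section{Genericity}\label{app:generic}
We prove Lemma~\ref{lem:generic}. Write $f_c=f-\ip{c}{\cdot}$.

\subsection{Quadratic growth}
The function $p(c)=-\min_Pf_c$ is finite and convex on $\reals^n$, and every minimizer of $f_c$ over $P$ is a subgradient of $p$ at $c$. By Alexandrov's theorem, $p$ has a second order expansion at almost every $c$. At such a point the minimizer $x^*=\nabla p(c)$ is unique, and there are $\Lambda,\eta>0$ such that
\[
p(c+u)\leq p(c)+\ip{x^*}{u}+\frac\Lambda2\|u\|^2,\quad\mbox{for $\|u\|\leq\eta$.}
\]
For $x\in P$, take $u=\mu(x-x^*)$ with $\mu=\min\{1/\Lambda,\eta/D\}$. Since $p(c+u)\geq\ip{u}{x}-f_c(x)$,
\[
f_c(x)-f_c(x^*)\geq\ip{u}{x-x^*}-\frac\Lambda2\|u\|^2\geq\frac\mu2\|x-x^*\|^2.
\]

\subsection{Strict complementarity}
Let $x$ minimize $f_c$ over $P$, and let $J$ be the face of $P$ that contains $x$ in its relative interior. The normal cone $\mathcal N_J$ of $P$ along $J$ is polyhedral of dimension $n-\dim J$, and it contains $\nu=c-\nabla f(x)$. The optimal face of $f_c$ is the set of maximizers of $\ip{\nu}{\cdot}$ over $P$, and it equals $J$ whenever $\nu$ lies in the relative interior of $\mathcal N_J$. If~\eqref{eq:SC} fails, $c$ therefore belongs to the image of $J\times\mathrm{relbd}\,\mathcal N_J$ under the Lipschitz map $(x,\nu)\mapsto\nabla f(x)+\nu$. This product is a finite union of polyhedra of dimension at most $n-1$, so its image has measure zero. As $P$ has finitely many faces,~\eqref{eq:SC} holds for almost every $c$. \qed

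\end{document}
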